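# Log-concave maximum likelihood in time nearly linear in 1/ε, and the hardness of high accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the log-concave maximum likelihood estimator of $n$ points in $\mathbb R^d$ to additive log-likelihood error $\varepsilon$ in $O(n^2d\log n/\varepsilon)$ stochastic iterations. The cost of each iteration is nearly linear in $n$ and polylogarithmic in $1/\varepsilon$. The previous polynomial-time algorithm uses $\widetilde O(n^5d^2/\varepsilon^2)$ iterations, each of cost polynomial in $1/\varepsilon$. The improvement comes from a new global quadratic growth inequality for the likelihood. We also prove that high accuracy is #P-hard, which answers a question of Diakonikolas, Sidiropoulos and Stewart. Moreover, any dependence $\varepsilon^{-\alpha}$ with $\alpha<1$ would beat Monte Carlo sampling for estimating the acceptance probability of arbitrary CNF formulas.

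## 1. Introduction

Let $x_1,\dots,x_n\in\mathbb R^d$ have a convex hull $K$ with nonempty interior. The log-concave MLE $\hat f$ maximizes $\ell(f)=\sum_i\log f(x_i)$ over upper semicontinuous log-concave densities. Call such a density $g$ *$\varepsilon$-optimal* if $\ell(g)\ge\ell(\hat f)-\varepsilon$. The notation $\widetilde O$ hides factors polylogarithmic in $n$, $1/\varepsilon$ and $1/\tau$, where $\tau$ is the failure probability.

### Previous results

Cule, Samworth and Stewart [5] proved that $\hat f$ exists, is unique, and is a *tent density* (Section 2). Their algorithm takes time exponential in $d$.

Diakonikolas, Sidiropoulos and Stewart [6] found an $\varepsilon$-optimal density in time $\mathrm{poly}(n,d,1/\varepsilon,\log(1/\tau))$. Their paper was merged with independent work of Axelrod and Valiant [2] into [1]. To our knowledge this is still the best guarantee in general dimension.

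Their algorithm runs stochastic subgradient descent, to accuracy $\varepsilon/n$, on an $O(1)$-Lipschitz function over a set of diameter $\widetilde O(n^{3/2}d)$. The standard convergence bound gives $\widetilde O(n^5d^2/\varepsilon^2)$ iterations. Each iteration draws one sample by estimating $\widetilde O(nd)$ volumes, at a further cost polynomial in $1/\varepsilon$. The paper [6] asks whether time $\mathrm{poly}(n,d,\log(1/\varepsilon))$ is possible.

Chen, Mazumder and Samworth [3] obtain error $\widetilde O(1/T)$ after $T$ outer iterations, using growing integration grids. Their bound still requires order $\varepsilon^{-2}$ linear programs in total, with a constant exponential in $d$. We know of no previous hardness result for the problem.

### New results

**Theorem 1.** Let $0<\varepsilon\le n/d$ and $0<\tau<1$. There is a randomized algorithm that, with probability at least $1-\tau$, outputs a vector $v\in\mathbb R^n$ whose tent density $f_v$ is $\varepsilon$-optimal. It performs
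$$N=O\!\left(\frac n\varepsilon\Big(nd\log n+\log\frac1\tau\Big)\right)$$
iterations, each using one approximate sample from a tent density.

Including the sampling, it solves an expected $\widetilde O(n^2d^5/\varepsilon)$ linear programs, each with $n$ nonnegative variables and $d+1$ equations. For data with $b$-bit rational coordinates, the expected total number of arithmetic operations is $\widetilde O(n^3/\varepsilon)\cdot\mathrm{poly}(d,b)$.

The range of $\varepsilon$ includes all $\varepsilon\le1$. We use the real-arithmetic model customary in log-concave sampling.

As in [1, Algorithm 1], the output is the vector of tent heights. From it, one linear program evaluates $f_v$ up to its normalizing constant, and $d^4\,\mathrm{polylog}(2d/\zeta)$ linear programs give a sample within total variation $\zeta$. The algorithm never needs the normalizing constant. If it is wanted to relative error $\delta$, one separate log-concave integration [12] provides it, with the usual $\delta^{-2}$ dependence.

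Our lower bound allows any output format. A *solver* receives $b$-bit rational data and $\varepsilon$, and with probability at least $2/3$ outputs a description of an $\varepsilon$-optimal density $g$. We require only that $\log(g(x)/g(x'))$ can be computed from the description to additive error $\sqrt\varepsilon$, for given $b$-bit points $x,x'\in K$. One such computation is included in the solver's running time.

**Theorem 2.** Suppose a solver runs in time $\mathrm{poly}(n,d,b)\cdot\Gamma(1/\varepsilon)$, where $\Gamma\ge1$ is nondecreasing. Then the fraction of satisfying assignments of any CNF formula of length $S$ can be estimated to additive error $\delta<1/2$, with probability at least $2/3$, in time
$$Q\cdot\Gamma(Q/\delta^2),\qquad Q=\mathrm{poly}(S,\log(1/\delta)).$$
In particular:

- **(a)** If $\Gamma$ is polylogarithmic, then $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$.
- **(b)** If $\Gamma(x)=x^{o(1)}$, then for some function $C$, the $h$-cliques of an $M$-vertex graph can be counted in randomized time $C(h)M^{O(1)}$. This problem is $\#\mathsf W[1]$-complete.
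- **(c)** If $\Gamma(x)=x^\alpha$, then the estimate takes time $\mathrm{poly}(S,\log(1/\delta))\,\delta^{-2\alpha}$.

Part (a) answers the question of [6] negatively, unless $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$. Part (b) excludes every subpolynomial dependence on $1/\varepsilon$ under a standard parameterized assumption. Neither relies on the Exponential Time Hypothesis.

By (c), the exponent $1$ in Theorem 1 is optimal unless the Monte Carlo cost $\delta^{-2}$ can be polynomially improved for general CNFs. We know of no such improvement, but we do not derive its impossibility from a standard hypothesis. We do not claim optimality in $n$ or $d$.

**Corollary 3.** Fix $d\ge4$. From $n$ samples of a log-concave density on $\mathbb R^d$, one can compute a log-concave density with squared Hellinger risk $O_d(n^{-2/(d+1)}\log n)$ in expected time $\widetilde O_d(n^{2+2/(d+1)})$. This risk is minimax optimal up to the logarithm [13].

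### Ideas and credit

The convex formulation and its sampled subgradients come from [1, 2, 5, 6]. Our main new ingredient is the growth inequality of Theorem 6. We combine it with multiplicative updates [11], restarts [9], and an exponential-moment argument of the kind used for fast rates in [18].

The hardness proof is in the spirit of the hardness of mixed volumes [8] and centroids [16]. Its use of convex test functions is suggested by the characterization of the MLE in [7].

## 2. Tent densities

Put $k=d+1$. Write $\Sigma_n$ for the probability simplex in $\mathbb R^n$, and $\bar v$ for the mean of the coordinates of $v$. Define
$$\varphi_v(x)=\min\Big\{\langle a,v\rangle: a\in\Sigma_n,\ \sum_i a_ix_i=x\Big\},\tag{1}$$
with $\varphi_v=+\infty$ outside $K$. Set
$$Z(v)=\int e^{-\varphi_v},\qquad f_v=\frac{e^{-\varphi_v}}{Z(v)},\qquad F(v)=\bar v+\log Z(v).$$

The function $\varphi_v(x)$ is convex in $x$ and concave in $v$. Hence $f_v$ is log-concave, and $F$ is convex by Hölder's inequality. Adding a constant to all coordinates of $v$ changes neither $f_v$ nor $F(v)$.

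Since $\varphi_v(x_i)\le v_i$, we have $\ell(f_v)\ge-nF(v)$. For $v_i=-\log\hat f(x_i)$, log-concavity gives $e^{-\varphi_v}\le\hat f$, so $nF(v)\le-\ell(\hat f)$. Therefore $F$ attains its minimum, which equals $-\ell(\hat f)/n$, and
$$\ell(\hat f)-\ell(f_v)\le n\,\mathrm{gap}(v),\qquad\text{where }\mathrm{gap}(v):=F(v)-\min F.\tag{2}$$

**Lemma 4.** Let $\mu=\min_iv_i$.

- (a) $\mathbb E_{X\sim f_v}\,e^{(\varphi_v(X)-\mu)/2}\le2^d$.
- (b) If $v$ minimizes $F$, then $\bar v-\mu\le d$.

*Proof.* After relabelling and translating, assume $\mu=v_1=0$ and $x_1=0$. Then $\varphi_v(0)=0$. For $0<\lambda\le1$, convexity gives $\varphi_v(\lambda x)\le\lambda\varphi_v(x)=\varphi_{\lambda v}(x)$. Hence $Z(\lambda v)\le\lambda^{-d}Z(v)$. Taking $\lambda=1/2$ proves (a).

For a minimizer,
$$0\le F(\lambda v)-F(v)\le-(1-\lambda)\bar v-d\log\lambda.$$
Divide by $1-\lambda$ and let $\lambda\uparrow1$ to get (b). ∎

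By (b), we may fix a minimizer $v^*$ of $F$ over $\mathbb R^n$ that lies in
$$D=\{v\in\mathbb R^n:\ \bar v=2k,\ \ v_i\ge k\text{ for all }i\}.$$
For $v\in D$ we have $k\le v_i\le(n+1)k$ and $e^{\mathrm{gap}(v)}=Z(v)/Z(v^*)$.

## 3. Global quadratic growth

We first treat a single simplex. For $p\in\mathbb R^k$, let $I(p)=\int_{\Sigma_k}e^{-\langle a,p\rangle}\,da$, where $da$ is the uniform probability measure.

**Lemma 5.** Let $p,q\in\mathbb R^k$ with all $p_i\ge k$ and $q_i>0$. Put $u=p-q$ and
$$w_i=u_i+\frac{u_i^2}{16\max(p_i,q_i)}.$$
Then $I(q)\ge I(p)-\langle\nabla I(p),w\rangle$.

*Proof.* Let $\mathbb E$ denote expectation under $e^{-\langle a,p\rangle}da/I(p)$. Put $m_i=\mathbb E a_i=-\partial_iI(p)/I(p)$. We must show that $I(q)/I(p)\ge1+\sum_im_iw_i$.

*A change of variables.* Take $c\in[-\frac18,\frac18]^k$, and write $y=\langle a,c\rangle$ and $s=1+y$. The map $a\mapsto\big((1+c_i)a_i/s\big)_i$ is a diffeomorphism of $\Sigma_k$ with Jacobian $s^{-k}\prod_i(1+c_i)$. To see this, consider the thin cone over an infinitesimal patch of $\Sigma_k$. The diagonal map multiplies its volume by $\prod_i(1+c_i)$, and rescaling back to $\Sigma_k$ multiplies it by $s^{-k}$. Hence $I(q)/I(p)=\mathbb E e^W$, where
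$$W=\langle a,p\rangle-\frac1s\sum_i(1+c_i)a_iq_i+\sum_i\log(1+c_i)-k\log s.$$

*An identity.* Take $q=p$, replace $c$ by $tc$, and differentiate at $t=0$. For every $c\in\mathbb R^k$ this gives
$$\mathbb E S_c=0,\qquad S_c:=y\langle a,p\rangle-\sum_ic_ia_ip_i+\sum_ic_i-ky.\tag{3}$$
With $c=e_i$, and using $\langle a,p\rangle\ge k$, we obtain
$$m_ip_i=1+\mathbb E\big[a_i(\langle a,p\rangle-k)\big]\ge1.\tag{4}$$

*The lower bound.* Return to general $q$ and $|c_i|\le1/8$. The tangent line to the exponential at $\log s$ gives $e^W\ge s(1+W-\log s)$. Expanding,
$$e^W\ge s+y\langle a,p\rangle-\sum_ic_ia_ip_i+\sum_i(1+c_i)a_iu_i+s\sum_i\log(1+c_i)-(k+1)s\log s.$$
Since $\log(1+c_i)\ge c_i-c_i^2$ and $s\log s\le y+y^2$,
$$e^W\ge1+\sum_i(1+c_i)a_iu_i+S_c+\Big[y\sum_ic_i-s|c|^2-(k+1)y^2\Big].$$

We have $|y\sum_ic_i|\le(ky^2+|c|^2)/2$, $s\le9/8$ and $k\ge2$. So the bracket is at least $-2|c|^2-2ky^2$. By (4), $|c|^2\le\sum_im_ip_ic_i^2$. By Jensen's inequality,
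$$k\,\mathbb Ey^2\le k\sum_im_ic_i^2\le\sum_im_ip_ic_i^2.$$
Taking expectations and using (3),
$$\frac{I(q)}{I(p)}\ge1+\sum_im_i\big(u_i+c_iu_i-4p_ic_i^2\big).$$
Choose $c_i=u_i/(8\max(p_i,q_i))$. Then $|c_i|\le1/8$, and each parenthesis is at least $w_i$. ∎

**Theorem 6.** For every data set and every $v\in D$,
$$e^{\mathrm{gap}(v)}\ge1+\frac1{16n}\sum_{i=1}^n\frac{(v_i-v_i^*)^2}{\max(v_i,v_i^*)}.$$

*Proof.* Call a family $\mathcal T$ of $k$-subsets of $[n]$ a *dissection* if the sets $K_J=\mathrm{conv}\{x_i:i\in J\}$, $J\in\mathcal T$, are full-dimensional simplices that cover $K$ and have disjoint interiors. Put
$$Z_{\mathcal T}(z)=\sum_{J\in\mathcal T}\mathrm{vol}(K_J)\,I(z_J).$$
Barycentric coordinates in $K_J$ are feasible in (1), so $Z_{\mathcal T}(z)\le Z(z)$. For each $z$, some dissection gives equality: triangulate each lower facet of $\mathrm{conv}\{(x_i,z_i)\}$ using its own vertices, and project to $K$.

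Put $u=v^*-v$ and $w_i=u_i+u_i^2/(16\max(v_i,v_i^*))$. There are finitely many dissections. So a single $\mathcal T$ satisfies $Z_{\mathcal T}(v^*-tw)=Z(v^*-tw)$ along a sequence $t\downarrow0$. By continuity, $Z_{\mathcal T}(v^*)=Z(v^*)$.

Since $v^*$ minimizes $F$ on all of $\mathbb R^n$, we have $Z_{\mathcal T}(v^*-tw)\ge e^{t\bar w}Z(v^*)$ along this sequence. The function $Z_{\mathcal T}$ is smooth, so
$$-\langle\nabla Z_{\mathcal T}(v^*),w\rangle\ge\bar w\,Z(v^*).$$
Apply Lemma 5 with $p=v^*_J$ and $q=v_J$ for each $J\in\mathcal T$, and sum:
$$Z(v)\ge Z_{\mathcal T}(v)\ge Z(v^*)-\langle\nabla Z_{\mathcal T}(v^*),w\rangle\ge(1+\bar w)Z(v^*).$$
As $\bar u=0$, this is the claim. ∎

For positive vectors define $\mathrm{KL}(p\|q)=\sum_i\big(p_i\log(p_i/q_i)-p_i+q_i\big)\ge0$. Put $L=1+\log(n+1)$.

**Corollary 7.** If $v\in D$ and $\mathrm{gap}(v)\le1$, then $\mathrm{KL}(v^*\|v)\le32nL\,\mathrm{gap}(v)$.

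*Proof.* For $0<x\le1$ we have $x\log x-x+1\le(x-1)^2$. For $x\ge1$ we have $x\log x-x+1\le(1+\log x)(x-1)^2/x$. Both inequalities rearrange to $\log x\le x-1$. Applying them with $x=v_i^*/v_i\le n+1$ gives
$$\mathrm{KL}(v^*\|v)\le L\sum_i\frac{(v_i-v_i^*)^2}{\max(v_i,v_i^*)}.$$
Now use Theorem 6 and the bound $e^x-1\le2x$ on $[0,1]$. ∎

## 4. The algorithm

A **step** of size $\gamma\in(0,1]$ from $v\in D$ is as follows.

1. Draw $X\sim f_v$, and let $a$ be any optimal solution of (1) at $X$.
2. Set $z_i=v_i(1+\gamma a_i)$.
3. Move to $v_i^+=\max(k,\lambda z_i)$, where $\lambda>0$ makes the mean of $v^+$ equal to $2k$.

The number $\lambda$ is found by sorting. An **epoch** starts at $v^1$, takes $T$ steps of size $\gamma$, and returns $\frac1T\sum_{t=1}^Tv^t\in D$. For now, assume that the samples are exact.

**Lemma 8.** Suppose $\mathrm{KL}(v^*\|v^1)\le R$, and let $\omega>0$. With probability at least $1-2e^{-\omega}$, the output of the epoch has gap at most
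$$\frac{2R}{\gamma T}+4k\gamma+\frac{3\omega}T.$$

*Proof.* Step 3 does not increase the divergence from $v^*$. Indeed, $v^*$ and $v^+$ have the same sum, so
$$\mathrm{KL}(v^*\|z)-\mathrm{KL}(v^*\|v^+)=\mathrm{KL}(v^+\|z)+\sum_i(v_i^*-v_i^+)\log\frac{v_i^+}{\lambda z_i}.$$
Each nonzero logarithm is positive and occurs where $v_i^+=k\le v_i^*$. Thus the right side is nonnegative.

Put $Y_t=\varphi_{v^t}(X_t)$ and $Y_t^*=\varphi_{v^*}(X_t)$. The solution $a$ used in step $t$ satisfies $\langle a,v^t\rangle=Y_t$ and $\langle a,v^*\rangle\ge Y_t^*$. Also $\log(1+\gamma a_i)\ge(\gamma-\gamma^2/2)a_i$. Therefore
$$\begin{aligned}\mathrm{KL}(v^*\|v^{t+1})-\mathrm{KL}(v^*\|v^t)&\le\gamma Y_t-\sum_iv_i^*\log(1+\gamma a_i)\\&\le-\gamma(1-\gamma/2)(Y_t^*-Y_t)+\gamma^2Y_t/2.\end{aligned}$$
Summing over $t$, and using $1-\gamma/2\ge1/2$ and $Y_t\ge0$,
$$\sum_t(Y_t^*-Y_t)\le\frac{2R}\gamma+\gamma\sum_tY_t.\tag{5}$$

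Conditionally on the past,
$$\mathbb E\,e^{Y_t-Y_t^*}=\frac{Z(v^*)}{Z(v^t)}=e^{-\mathrm{gap}(v^t)},\qquad\mathbb E\,e^{Y_t/2}\le2^de^k\le e^{2k}.$$
The second bound is Lemma 4(a), with $\min_iv_i^t\le2k$. Multiply these over $t$ and apply Markov's inequality. Each of the following then fails with probability at most $e^{-\omega}$:
$$\sum_t\mathrm{gap}(v^t)\le\sum_t(Y_t^*-Y_t)+\omega,\qquad\sum_tY_t\le4kT+2\omega.$$
Combine them with (5), divide by $T$, and use the convexity of $F$. ∎

**The schedule.** Start at $(2k,\dots,2k)$, and let $J=\lceil\log_2(n/\varepsilon)\rceil$. Run epochs $j=0,\dots,J$, each starting from the output of the previous one, with
$$\Delta_j=2^{-j},\qquad\gamma_j=\frac{\Delta_j}{8k},\qquad\omega_j=\log\frac{2^{J-j+3}}\tau,\qquad T_j=\left\lceil\frac{4R_j/\gamma_j+6\omega_j}{\Delta_j}\right\rceil.$$
Here $R_0=2knL$, and $R_j=64nL\Delta_j$ for $j\ge1$.

**Correctness.** The initial divergence is $\sum_iv_i^*\log(v_i^*/2k)\le R_0$. Suppose epoch $j$ starts with divergence at most $R_j$. By Lemma 8, its output has gap at most $\Delta_j$, except with probability $2e^{-\omega_j}$. By Corollary 7, the next epoch then starts with divergence at most $R_{j+1}$.

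Since $\sum_j2e^{-\omega_j}\le\tau/2$, the final gap is at most $\varepsilon/n$ with probability at least $1-\tau/2$. By (2), the output is then $\varepsilon$-optimal.

**Number of steps.** Summing geometric series,
$$N=\sum_jT_j=O\Big(k^2nL+2^J\big(knL+\log(2/\tau)\big)\Big).$$
Since $d\le n/\varepsilon\le2^J\le2n/\varepsilon$, this is the bound in Theorem 1.

**Approximate samples.** Draw each sample with fresh randomness, to total variation error $\zeta=\tau/(2N)$. Replace any sample outside $K$ by $x_1$, which does not increase the error. The resulting run can be coupled to agree with the exact one except with probability $\tau/2$. So it succeeds with probability at least $1-\tau$.

## 5. The cost of a step

We use three known tools.

**Rounding [10].** Given $n$ points whose convex hull $P\subset\mathbb R^d$ is full-dimensional, $O(nd^2\log n)$ operations find a linear change of coordinates and a point $z$ such that $B(z,1)\subseteq P\subseteq B(z,2d)$.

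**Sampling [12].** Let $\pi\propto e^{-U}$ be a log-concave probability density on $\mathbb R^d$. Suppose we are given $z$ and $R$ such that $U\le\min U+10d$ on $B(z,1)$ and $\mathbb E_\pi|X-z|^2\le R^2$. Then one can sample within total variation $\zeta$ of $\pi$ using an expected $d^2(R^2+d)\,\mathrm{polylog}(2+dR/\zeta)$ evaluations of $U$, with $\mathrm{poly}(d)$ other operations per evaluation.

**Linear programming.** Clarkson's algorithm [4], applied to the dual of (1), reduces it to an expected $O(d\log n)$ programs on $O(d^2)$ of the data points, plus $O(nd^2\log n)$ operations. The Vavasis–Ye algorithm [19] solves each small program exactly, in a number of operations depending only on its constraint matrix. For $b$-bit data this number is $\mathrm{poly}(d,b)$. So (1) costs $\widetilde O(n)\,\mathrm{poly}(d,b)$ operations for arbitrary real $x$ and $v$. For fixed $d$ it costs $O_d(n)$ operations for arbitrary real data [15].

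A tent density can be rounded directly, without estimating any volume.

**Lemma 9.** For any $v$, one can sample within total variation $\zeta$ of $f_v$ using $O(nd^2\log n)$ preprocessing operations and an expected $d^4\,\mathrm{polylog}(2d/\zeta)$ solutions of (1).

*Proof.* As in Lemma 4, assume $\min_iv_i=v_1=0$ and $x_1=0$. Put
$$p_i=\frac{x_i}{1+v_i/k},\qquad P=\mathrm{conv}\{p_1,\dots,p_n\}.$$
Then $P$ is full-dimensional and contains $0$. By convexity, $\varphi_v(p_i)\le v_i/(1+v_i/k)\le k$. Hence $\varphi_v\le k\le2d$ on $P$.

If $a$ solves (1) at $x\in K$, then $x=\sum_ia_i(1+v_i/k)p_i$. These coefficients sum to $1+\varphi_v(x)/k$, so
$$x\in\big(1+\varphi_v(x)/k\big)P.$$

Now round $P$. In the new coordinates, $|z|\le2d$ and $|x|\le4d(1+\varphi_v(x)/k)$ on $K$. By Lemma 4(a) and Jensen's inequality, $\mathbb E\,e^{\varphi_v(X)/k}\le4$. Thus $\mathbb E|X-z|^2=O(d^2)$, and the sampler applies with $R=O(d)$. Its queries are answered by solving (1) in the original coordinates. ∎

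Multiplying these costs by $N$ completes the proof of **Theorem 1**. We have not optimized the power of $d$; see [14] for faster samplers.

*Proof of Corollary 3.* Let $g$ be $\varepsilon$-optimal, and put $c=\int\sqrt{\hat fg}=1-h^2(\hat f,g)$. The density $\sqrt{\hat fg}/c$ is log-concave, so
$$\tfrac12\big(\ell(\hat f)+\ell(g)\big)-n\log c\le\ell(\hat f).$$
Hence $h^2(\hat f,g)\le-\log c\le\varepsilon/(2n)$.

For $d\ge4$, the squared Hellinger risk of $\hat f$ is $O_d(n^{-2/(d+1)}\log n)$ by [13, Theorem 1]. Apply Theorem 1 with $\varepsilon=n^{1-2/(d+1)}/d$ and $\tau=1/n$, and use the triangle inequality. There are $\widetilde O_d(n^{1+2/(d+1)})$ steps, each of cost $\widetilde O_d(n)$. ∎

## 6. Hardness

We construct data sets, depending on a small parameter $s$, whose MLE is proportional to $e^{\theta(s)t}$ on their convex hull. Here $t$ is the last coordinate. The derivative $\theta'(0)$ encodes the number of satisfying assignments of a formula. Any $\varepsilon$-optimal density reveals $\theta(s)$ to accuracy about $\sqrt\varepsilon$.

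### 6.1 Encoding a formula

Take a CNF formula on variables $1,\dots,r-1$, where $r\ge2$. We may assume that its $m$ clauses are distinct and nonempty, and that no clause contains a variable twice. Let $p$ be its fraction of satisfying assignments.

Let $e_0,\dots,e_{r-1}$ be the standard basis of $\mathbb R^r$. For each clause $C$, let $\mathrm{sgn}_C(i)=\pm1$ be the sign of variable $i$ in $C$. Define
$$b_0=\Big(1-\frac1r\Big)e_0,\qquad b_C=\Big(1-\frac{|C|}{2r}\Big)e_0-\frac1{2r}\sum_{i\in C}\mathrm{sgn}_C(i)\,e_i.$$
List these vectors as $b_0,\dots,b_m$. Let $A$ be the unit $\ell_1$-ball, and let $B=\mathrm{conv}\{\pm b_j\}\subseteq A$.

A vector $\sigma\in\{\pm1\}^r$ encodes the assignment in which variable $i$ is true when $\sigma_i=\sigma_0$. If $C$ has $j$ true literals, then $\langle b_C,\sigma\rangle=\sigma_0(1-j/r)$. So the support function $h_B(\sigma)$ equals $1-1/r$ if the assignment satisfies the formula, and $1$ otherwise.

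We use standard facts on mixed volumes [17, §5.1]. For $z\ge0$,
$$V(z):=\frac{\mathrm{vol}(A+zB)}{\mathrm{vol}(A)}=\sum_{j=0}^rc_jz^j$$
is a polynomial with $c_0=1$. Since $B\subseteq A$, monotonicity gives $0\le c_j\le\binom rj$. Moreover, $c_1\mathrm{vol}(A)$ is the sum, over the facets of $A$, of the facet's area times $h_B$ at its unit normal. The facets of $A$ are congruent, have normals $\sigma/\sqrt r$, and lie at distance $1/\sqrt r$ from the origin. Therefore
$$c_1=r\,\mathbb E_\sigma h_B(\sigma)=r-p.$$

For complex $s$ with $|s|\le1/(20r)$, and $t\in[-1,1]$, the coefficient bounds give
$$|V(s(2+t))-1|\le e^{3r|s|}-1\le4r|s|.\tag{6}$$
Define the entire function
$$H(\theta,s)=\frac12\int_{-1}^1te^{\theta t}\,V(s(2+t))\,dt.$$

**Lemma 10.** For $|s|<1/(20r)$, the function $H(\cdot,s)$ has exactly one zero $\theta(s)$ in the unit disc. The map $s\mapsto\theta(s)$ is holomorphic and is real for real $s$. It satisfies $|\theta(s)|\le16r|s|$ and $\theta'(0)=p-r$.

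*Proof.* We have
$$H(\theta,0)=\sum_{j\text{ odd}}\frac{\theta^j}{j!\,(j+2)}=\frac\theta3+\frac{\theta^3}{30}+\cdots.$$
Thus $|H(\theta,0)|\ge|\theta|/4$ for $|\theta|\le1$. On the same disc, (6) and $\int_0^1te^t\,dt=1$ give
$$|H(\theta,s)-H(\theta,0)|\le4r|s|<1/4.$$
By Rouché's theorem there is exactly one zero, and it is simple. The two estimates also give $|\theta(s)|\le16r|s|$.

Holomorphy follows from the implicit function theorem. Reality follows from uniqueness and conjugation. Finally, $\partial_\theta H(0,0)=1/3$ and $\partial_sH(0,0)=c_1/3$, so $\theta'(0)=-c_1$. ∎

### 6.2 The data and their MLE

Put $d=r+1$, $n=8r(m+1)$ and $s_0=1/(100r^2n)$. For $0<s\le s_0$, the data are the $n$ distinct points
$$\big(\pm e_i\pm s(2+y)b_j,\ y\big),\qquad0\le i<r,\quad0\le j\le m,\quad y\in\{-1,1\},$$
with the signs chosen independently. Their convex hull is
$$K=\{(x,t):|t|\le1,\ x\in A+s(2+t)B\}.$$
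It contains the prism $\Pi=A\times[-1,1]$. By (6), $\mathrm{vol}(K\setminus\Pi)\le4rs\,\mathrm{vol}(\Pi)$.

Write $\theta=\theta(s)$, and define
$$\Lambda(\beta)=\log\int_Ke^{\beta t},\qquad f^*=e^{\theta t-\Lambda(\theta)}\mathbf 1_K.$$
Since $H(\theta,s)=0$, we have $\mathbb E_{f^*}t=\Lambda'(\theta)=0$. Also $\ell(f^*)=-n\Lambda(\theta)$.

**Lemma 11.** The MLE of these data is $f^*$. If $g$ is $\varepsilon$-optimal and $\varepsilon\le1/(400r)$, then
$$\left|\frac12\log\frac{g(0,1)}{g(0,-1)}-\theta\right|\le10\sqrt{r\varepsilon}.$$

*Proof.* Let $g$ be any log-concave density with $\ell(g)>-\infty$. Then $g>0$ on $K$. On $K$ define the concave function
$$\psi(x,t)=\tfrac12\big(\log g(x,t)+\log g(-x,t)\big).$$
By Cauchy–Schwarz, $\int_Ke^\psi\le1$.

Let $\beta_0+\beta t$ agree with $\psi$ at the two points $(0,\pm1)$. Thus $\beta=\frac12\log(g(0,1)/g(0,-1))$. Put $G=\beta_0+\beta t-\psi$. This function is convex, is even in $x$, and vanishes at $(0,\pm1)$. Hence it is nonnegative on the faces $t=\pm1$, which contain the data.

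Let $\bar G$ be the average of $G$ over the data. Convexity gives $G\le n\bar G$ on $K$. The symmetry of the data gives $\ell(g)=n(\beta_0-\bar G)$.

*Step 1: we show that*
$$\mathbb E_{f^*}G\le\Big(1-\frac1{2r}\Big)\bar G.\tag{7}$$
On $\Pi$, convexity and evenness give
$$G(x,t)\le\sum_{y=\pm1}\frac{1+yt}2\sum_i|x_i|\,G(e_i,y),$$
where $x_i$ now denotes the $i$th coordinate of $x$. The right side is nonnegative. Since $|x_i|$ has mean $1/(r+1)$ on $A$, its average over $\Pi$ is $\frac1{2(r+1)}\sum_{i,y}G(e_i,y)$.

Each of the $4r$ points $(\pm e_i,y)$ is the average of its own cluster of $2(m+1)$ data points. So $\frac1{2r}\sum_{i,y}G(e_i,y)\le\bar G$.

Also $e^{\Lambda(\theta)}\ge\int_\Pi e^{\theta t}\ge\mathrm{vol}(\Pi)$, so $f^*\le e^{|\theta|}/\mathrm{vol}(\Pi)$. Using $G\le n\bar G$ outside $\Pi$, we get
$$\mathbb E_{f^*}G\le e^{|\theta|}\Big(\frac r{r+1}+4rsn\Big)\bar G.$$
Here $\frac r{r+1}\le1-\frac2{3r}$, $4rsn\le\frac1{25r}$ and $|\theta|\le\frac1{100r}$. This proves (7).

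*Step 2: optimality of $f^*$.* By Jensen's inequality under $f^*$,
$$0\ge\log\int_Ke^\psi\ge\beta_0+\Lambda(\theta)-\mathbb E_{f^*}G.$$
Together with (7), this yields
$$\Delta:=\frac{\ell(f^*)-\ell(g)}n=\bar G-\beta_0-\Lambda(\theta)\ge\frac{\bar G}{2r}\ge0.\tag{8}$$
So $f^*$ is the MLE.

*Step 3: stability.* Suppose $n\Delta\le\varepsilon$. Since $\psi\ge\beta_0+\beta t-n\bar G$ and $\int_Ke^\psi\le1$, we have $\beta_0+\Lambda(\beta)\le n\bar G$. By (8),
$$\Lambda(\beta)-\Lambda(\theta)\le(n-1)\bar G+\Delta\le2rn\Delta\le2r\varepsilon.$$

For $|\xi|\le1$, the number $\Lambda''(\xi)$ is the variance of the density on $[-1,1]$ proportional to $e^{\xi t}V(s(2+t))$. The ratio of the largest to the smallest value of this density is at most $e^2(1+4rs)<8$. So the density is at least $1/16$, and $\Lambda''(\xi)\ge1/24$.

Since $\Lambda$ is convex, $\Lambda'(\theta)=0$ and $|\theta|\le1/2$, it follows that
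$$\tfrac1{48}\min\big(|\beta-\theta|,\tfrac12\big)^2\le2r\varepsilon.$$
As $96r\varepsilon<1/4$, we conclude that $|\beta-\theta|\le\sqrt{96r\varepsilon}$. ∎

### 6.3 Proof of Theorem 2

Let $q$ be the least positive integer with $16q^22^{-q}\le\delta s_0$, and put $\nu=2^{-q}$. Then $2\le q=O(\log(n/\delta))$. By minimality, $\nu\ge\delta s_0/(32q^2)$.

**Calling the solver.** For $j=1,\dots,4q^2$, form the data set with $s=s_j:=js_0/(4q^2)$. Its coordinates have $O(\log(nq))$ bits. Run the solver with
$$\varepsilon=\frac{\nu^2}{121r}.$$
By Lemma 11, one density ratio then gives $\theta(s_j)$ to within $11\sqrt{r\varepsilon}=\nu$, with probability at least $2/3$. Take the median of $O(\log q)$ runs for each $j$. With probability at least $2/3$, all the resulting estimates satisfy $|\tilde\theta_j-\theta(s_j)|\le\nu$. Assume this from now on.

**Recovering the derivative.** Let $P$ be the Taylor polynomial of $\theta$ at $0$ of degree $q$. By Lemma 10 and Cauchy's estimates, the $j$th Taylor coefficient has modulus at most $(20r)^j$. Since $20rs_0\le1/2$, we have $|P-\theta|\le2^{-q}=\nu$ on $[0,s_0]$.

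By linear programming, find a real polynomial $\tilde P$ of degree at most $q$ with $|\tilde P(s_j)-\tilde\theta_j|\le2\nu$ for all $j$. One exists, because $P$ is feasible. The difference $E=\tilde P-P$ satisfies $|E(s_j)|\le4\nu$.

Markov's inequality for polynomials states that, in the supremum norm on $[0,s_0]$,
$$\|E'\|\le\frac{2q^2}{s_0}\|E\|.$$
Every point of $[0,s_0]$ is within $s_0/(4q^2)$ of some $s_j$. Hence $\|E\|\le4\nu+\|E\|/2$, so $\|E\|\le8\nu$, and
$$|E'(0)|\le16q^2\nu/s_0\le\delta.$$
Since $P'(0)=p-r$, the number $r+\tilde P'(0)$ is within $\delta$ of $p$.

**Running time.** The number of solver calls, the size of each data set, and all remaining work are $\mathrm{poly}(S,\log(1/\delta))$. Also $1/\varepsilon\le\mathrm{poly}(S,\log(1/\delta))/\delta^2$. This proves the main assertion and (c).

**Part (a).** Take $\delta=2^{-r-1}$ and round. This counts satisfying assignments exactly in randomized polynomial time.

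**Part (b).** Let $2\le h\le M$. Add isolated vertices so that $M$ is a power of two, and encode an ordered $h$-tuple of vertices by $h\log_2M$ Boolean variables. For each pair of positions, and each ordered pair of equal or nonadjacent vertices, add the clause forbidding those vertices in those positions.

The formula has length $M^{O(1)}$, and it has $h!$ satisfying assignments per clique. Taking $\delta=M^{-h}/3$ counts the cliques in time $M^{O(1)}\Gamma(M^{ch})$, for a constant $c$ independent of $h$. If $\Gamma(x)=x^{o(1)}$, then $C(h):=\sup_M\Gamma(M^{ch})/M$ is finite for every $h$. The time is therefore $C(h)M^{O(1)}$. ∎
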